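\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent\textit{Proof: }}{~\hfill\rule{2mm}{3mm}\par\vspace{.2in}}

\def\Acal{\mathcal{A}}
\def\Pcal{\mathcal{P}}
\def\Rbb{\mathbb{R}}
\def\Ra{\Rightarrow}
\def\ov{\overline}

\begin{document}

\title{Semidistributive Chamber Posets\\ by the Diamond Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
McConville proved that three properties of a real hyperplane arrangement with a fundamental chamber coincide: its chamber poset is a crosscut-simplicial lattice, its chamber poset is a semidistributive lattice, and it is bineighborly. We give a short, self-contained proof. Earlier proofs establish the lattice property by one induction and semidistributivity by another. We obtain both as special cases of one statement about closed sets of hyperplanes, which has a one-paragraph proof that uses no meets or joins.
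\end{abstract}

\section{Introduction}\label{sec_introduction}

A finite lattice is \emph{crosscut-simplicial} if no interval has a proper subset of its atoms whose join is the top of the interval. McConville \cite{mcconville:crosscut} introduced this term for a property that Hersh and M\'esz\'aros had derived from SB-labellings \cite{hersh.meszaros}, and he determined which chamber posets have it. The answer is a local condition. An arrangement is \emph{bineighborly} if any two upper walls of a chamber meet that chamber in a common face of codimension two. Full definitions are in Section \ref{sec_chamber}.

\begin{theorem}[\cite{mcconville:crosscut} Theorem 1.3]\label{thm_main}
For a real central arrangement $\Acal$ and a chamber $c_0$, each of these conditions implies the other two.
\begin{enumerate}
\item The chamber poset $\Pcal(\Acal,c_0)$ is a crosscut-simplicial lattice.
\item The chamber poset $\Pcal(\Acal,c_0)$ is a semidistributive lattice.
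\item The pair $(\Acal,c_0)$ is bineighborly.
\end{enumerate}
\end{theorem}

The substantial implication is $(3)\Ra(2)$, and the proofs we know have two stages. The first shows that the poset is a lattice, using an inductive lemma of Bj\"orner, Edelman, and Ziegler (\cite{bez} Lemma 2.1). The second propagates the semidistributive law from covers to arbitrary elements. In \cite{mcconville:crosscut} this is an induction on intervals with several cases. Reading, who calls these arrangements \emph{tight}, instead proves a general local criterion for semidistributivity and then verifies its hypothesis (\cite{reading:regions} Sections 9-2 and 9-3). McConville treats lattices of biclosed sets in a similar way (\cite{mcconville:grid} Lemma 2.2 and Theorem 5.2).

We replace both stages by Lemma \ref{lem_greatest}. It says that among the chambers reached from a chamber $w$ by moving upward across hyperplanes of a closed set, there is a greatest one. The sets
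$$\{c:\ c\leq x,\ c\leq y\}\qquad\mbox{and}\qquad\{c:\ c\geq w,\ c\ngeq a\},\ \mbox{ where $a$ covers $w$},$$
are both of this form. The first gives meets and the second gives semidistributivity. No local criterion for either property is needed.

The ingredients have antecedents. The proof of Lemma \ref{lem_greatest} is the argument of Newman's diamond lemma \cite{newman}. Our closed sets are the 2-closed sets used by Dyer to describe joins in the weak order (\cite{dyer} Theorem 1.5). The closest earlier statement is the claim inside McConville's extension of Dyer's formula (\cite{mcconville:biclosed} proof of Theorem 5.1). That claim is equivalent to Lemma \ref{lem_greatest} once the poset is known to be a lattice, which both its statement and its proof presuppose. Testing semidistributivity on the second family of sets above is a known method \cite{barnard}. It was recently combined with a local argument to treat chute move posets, again after the lattice property had been proved separately (\cite{chute} Section 8). Our contribution is to prove the lemma before any lattice structure is available, and to read off both properties from it.

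Section \ref{sec_lattices} contains the implication $(2)\Ra(1)$, which holds for all finite lattices, and Section \ref{sec_chamber} completes the proof of Theorem \ref{thm_main}. Section \ref{sec_operations}, which is not needed for that proof, treats quotients and doublings, so that all three theorems from the introduction of \cite{mcconville:crosscut} are proved here. Citations are given only for credit.

\section{Crosscut-simplicial and semidistributive lattices}\label{sec_lattices}

All lattices are finite, and a \emph{cover} of $x$ means an element covering $x$. A lattice is crosscut-simplicial exactly when
\begin{equation}\label{eq_covers}
a\nleq x\vee\bigvee B\quad\mbox{whenever $B\cup\{a\}$ is a set of covers of $x$ and $a\notin B$.}\tag{$*$}
\end{equation}
Indeed, a failure of \eqref{eq_covers} says precisely that $B$ is a proper subset of the atoms of the interval $[x,\,x\vee\bigvee B]$.

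A lattice is \emph{meet-semidistributive} if $x\wedge z=y\wedge z=w$ always forces $(x\vee y)\wedge z=w$. It is \emph{semidistributive} if the same is also true of its dual.

\begin{theorem}[\cite{mcconville:crosscut} Theorem 1.2]\label{thm_semi}
Meet-semidistributive lattices are crosscut-simplicial.
\end{theorem}

\begin{proof}
In the setting of \eqref{eq_covers}, we have $b\wedge a=x$ for every $b\in B\cup\{x\}$. Joining these elements one at a time gives $(x\vee\bigvee B)\wedge a=x\neq a$.
\end{proof}

\section{Chamber posets}\label{sec_chamber}

Let $\Acal$ be a finite set of linear hyperplanes in $\Rbb^n$. Its \emph{chambers} are the connected components of the complement of their union. Fix a chamber $c_0$, represent each hyperplane by one linear form that is positive on $c_0$, and let $\Phi$ be the set of these forms. For a chamber $c$, put
$$S(c)=\{\alpha\in\Phi:\ \alpha<0\mbox{ on }c\}.$$
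The \emph{chamber poset} $\Pcal=\Pcal(\Acal,c_0)$ orders the chambers by inclusion of these sets. Since $S(-c)=\Phi-S(c)$, the involution $c\mapsto-c$ reverses the order, and $-c_0$ is the greatest element.

A chamber $c$ is \emph{incident} to a subspace $X$ if $\ov{c}\cap X$ has nonempty interior in $X$. Equivalently, $\ov{c}\cap X$ contains a \emph{generic} point, meaning one that lies on no hyperplane of $\Acal$ except those containing $X$. At a generic point, every form in $\Phi$ that does not vanish on $X$ has the same strict sign as on $c$.

We call $\alpha\in\Phi$ a \emph{wall} of $c$ if $c$ is incident to $\ker\alpha$, and an \emph{upper wall} if in addition $\alpha\notin S(c)$. When $c$ is understood, $p_\alpha$ denotes a generic point of $\ov{c}\cap\ker\alpha$. Pushing $p_\alpha$ slightly across $\ker\alpha$ gives a chamber $c^\alpha$ separated from $c$ by $\alpha$ alone. The pair $(\Acal,c_0)$ is \emph{bineighborly} if each chamber is incident to $\ker\alpha\cap\ker\beta$ for any two of its upper walls $\alpha,\beta$.

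The next two facts are standard (see \cite{edelman}).

\begin{proposition}\label{prop_walls}
Let $c$ be a chamber.
\begin{enumerate}
\item The covers of $c$ are the chambers $c^\alpha$ with $\alpha$ an upper wall of $c$.
\item A point that is weakly on the same side as $c$ of every wall of $c$ lies in $\ov{c}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Join $c$ to another chamber $x$ by a segment avoiding all pairwise intersections of hyperplanes. The first hyperplane it meets gives a wall $\alpha$ of $c$ separating $c$ from $x$. If $c<x$, then $c<c^\alpha\leq x$, which proves (1). It also follows that the open cone bounded by the walls of $c$ and containing $c$ meets no other chamber. Its closure is therefore $\ov{c}$, which proves (2).
\end{proof}

Call $T\subseteq\Phi$ \emph{closed} if it contains each form in $\Phi$ that is a nonnegative combination of two forms in $T$. Every $S(c)$ is closed, and so is any intersection of closed sets. For a chamber $w$, define
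$$I(w,T)=\{c\in\Pcal:\ S(w)\subseteq S(c)\subseteq S(w)\cup T\}.$$
The proof of Theorem \ref{thm_main} rests on two lemmas. The first is the usual passage to the opposite chamber around a face of codimension two.

\begin{lemma}\label{lem_diamond}
Suppose $(\Acal,c_0)$ is bineighborly, and let $\alpha,\beta$ be distinct upper walls of $c$ lying in a closed set $T$. Then some chamber $e\geq c^\alpha,c^\beta$ satisfies $S(e)\subseteq S(c)\cup T$.
\end{lemma}

\begin{proof}
Let $X=\ker\alpha\cap\ker\beta$, and let $\Phi_X$ consist of the forms in $\Phi$ vanishing on $X$. Take a generic point $p\in\ov{c}\cap X$ and a point $v\in c_0$. For small $\epsilon>0$, the point $p-\epsilon v$ lies in a chamber $e$ with $S(e)=S(c)\cup\Phi_X$, so $e\geq c^\alpha,c^\beta$.

Write any $\gamma\in\Phi_X$ as $s\alpha+t\beta$. Then $s$ has the sign of $\gamma(p_\beta)$ and $t$ has the sign of $\gamma(p_\alpha)$. Both points lie in $\ov{c}$, so $st\geq0$. As $\alpha,\beta,\gamma$ are positive on $c_0$, we get $s,t\geq0$. Hence $\gamma\in T$.
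\end{proof}

\begin{lemma}\label{lem_greatest}
If $(\Acal,c_0)$ is bineighborly, $w$ is a chamber, and $T$ is closed, then $I=I(w,T)$ has a greatest element.
\end{lemma}

\begin{proof}
Otherwise $w$ lies below two distinct maximal elements of $I$. Choose $c\in I$ maximal subject to lying below two distinct maximal elements $m,m'$ of $I$, and take covers $c^\alpha\leq m$ and $c^\beta\leq m'$ of $c$. These covers lie in $I$. By the choice of $c$, the only maximal element of $I$ above $c^\alpha$ is $m$, and the only one above $c^\beta$ is $m'$. Thus $c^\alpha$ and $c^\beta$ have no common upper bound in $I$, and in particular $\alpha\neq\beta$. But $\alpha$ and $\beta$ lie in $S(w)\cup T$ and not in $S(w)$, so they lie in $T$. Lemma \ref{lem_diamond} now gives a common upper bound $e$ with $S(e)\subseteq S(c)\cup T\subseteq S(w)\cup T$. Hence $e\in I$, a contradiction.
\end{proof}

\begin{proof}(of Theorem \ref{thm_main})
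Theorem \ref{thm_semi} gives $(2)\Ra(1)$.

$(3)\Ra(2)$: The common lower bounds of two chambers $x,y$ form the set $I(c_0,S(x)\cap S(y))$, so $x\wedge y$ exists by Lemma \ref{lem_greatest}. Since $\Pcal$ is finite and has a greatest element, it is a lattice.

Suppose that $x\wedge z=y\wedge z=w$ and $(x\vee y)\wedge z>w$. Choose a cover $a=w^\alpha$ of $w$ with $a\leq(x\vee y)\wedge z$. Since $S(w)\cup S(-a)=\Phi-\{\alpha\}$, we have
$$I(w,S(-a))=\{c:\ c\geq w,\ c\ngeq a\}.$$
This set contains $x$, because $a\leq x$ would give $a\leq x\wedge z=w$. Likewise it contains $y$. Its greatest element is then above $x\vee y$, and so above $a$, which is absurd. Thus $\Pcal$ is meet-semidistributive. Being self-dual, it is semidistributive.

$(1)\Ra(3)$: Let $\alpha,\beta$ be distinct upper walls of $c$. As in \cite{mcconville:crosscut}, consider $e=c^\alpha\vee c^\beta$. By \eqref{eq_covers}, no other cover of $c$ is below $e$, so no other wall of $c$ separates $c$ from $e$. Take $q\in e$ and put
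$$r=q+\frac{-\beta(q)}{\beta(p_\alpha)}\,p_\alpha+\frac{-\alpha(q)}{\alpha(p_\beta)}\,p_\beta.$$
Both fractions are positive, and $r$ lies in $X=\ker\alpha\cap\ker\beta$. Every other wall of $c$ has the same strict sign at $q$, $p_\alpha$, and $p_\beta$ as on $c$, and therefore has that sign at $r$. By Proposition \ref{prop_walls}(2), a neighborhood of $r$ in $X$ lies in $\ov{c}$. Hence $c$ is incident to $X$.
\end{proof}

The join formula of Dyer and McConville follows with no further induction.

\begin{corollary}[\cite{mcconville:biclosed} Theorem 5.1]
If $(\Acal,c_0)$ is bineighborly, then $S(x\vee y)$ is the smallest closed set $T$ containing $S(x)\cup S(y)$.
\end{corollary}

\begin{proof}
The greatest element of $I(c_0,T)$ is above $x$ and $y$, so $S(x\vee y)\subseteq T$. Equality holds because $S(x\vee y)$ is closed.
\end{proof}

\section{Quotients and doubling}\label{sec_operations}

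An \emph{order filter} of a lattice $L$ is an upward closed subset $C$. The \emph{doubling} of $L$ at such a set is the subposet
$$L[C]=(L\times\{0\})\cup(C\times\{1\})$$
of $L\times\{0,1\}$. It has a least element and is closed under coordinatewise joins, so it is a lattice with those joins.

\begin{theorem}[\cite{mcconville:crosscut} Theorem 1.1]
The class of crosscut-simplicial lattices is closed under lattice quotients and under doubling at order filters.
\end{theorem}

\begin{proof}
Let $L$ satisfy \eqref{eq_covers}, and let $\pi:L\to L'$ be a surjective lattice homomorphism. We lift covers as in (\cite{reading:congruences} Proposition 2.2). Given $x'\in L'$, let $x$ be its greatest preimage. For a cover $b'$ of $x'$, take a preimage $u$ of $b'$ and a cover $b$ of $x$ with $b\leq u\vee x$. Then $x'<\pi(b)\leq b'$, so $\pi(b)=b'$. Any instance $x',a',B'$ of \eqref{eq_covers} in $L'$ thus lifts to an instance $x,a,B$ in $L$. Applying $\pi$ to $a\wedge(x\vee\bigvee B)=x$ shows that $a'\nleq x'\vee\bigvee B'$.

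In $L[C]$, the covers of $(x,\epsilon)$ are the elements $(b,\epsilon)$ with $b$ a cover of $x$, together with $(x,1)$ if $\epsilon=0$ and $x\in C$. Let $j$ be the join of $(x,\epsilon)$ with some of these covers. If the cover $(x,1)$ is omitted, then $j$ has second coordinate $0$. If a cover $(b,\epsilon)$ is omitted, then the first coordinate of $j$ is not above $b$, by \eqref{eq_covers} in $L$. In either case the omitted cover is not below $j$.
\end{proof}

\end{document}
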